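\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,colonequals,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\eps}{\epsilon}
\newcommand{\mcal}{\mathcal}
\newcommand{\defeq}{\colonequals}

\begin{document}

\title{Special cubic zeros, two variables at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11D45; Secondary 11D25, 11L07, 11P55}
\keywords{Cubic form, delta method, dual variety, linear subspaces, Gauss sums}

\begin{abstract}
Let $F$ be a diagonal integral cubic form in $4$ or $6$ variables.
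A theorem of Wang says that, in the delta method, the nonzero frequencies on the dual variety count the zeros of $F$ lying on maximal linear subspaces, with a power saving of $1/4$.
We give a short proof, in which a mean square over numerators replaces the local geometry of hyperplane sections.
A small addition raises the saving to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m\in\{4,6\}$, a form $F=F_1x_1^3+\dots+F_mx_m^3$ with nonzero integer coefficients, and a smooth weight $w\colon\RR^m\to\RR$ of compact support.
Given a real $X\ge1$, put $Y\defeq X^{3/2}$.
Up to a factor $1+O_A(Y^{-A})$, the delta method of \cite{DFI,HB96} expresses the sum of $w(\bm{x}/X)$ over the integral zeros of $F$ as $Y^{-2}\sum_{\bm{c}\in\ZZ^m}\sum_{n\ge1}n^{-m}S_{\bm{c}}(n)I_{\bm{c}}(n)$, where
\begin{align*}
S_{\bm{c}}(n)&\defeq\sum_{1\le a\le n:\,(a,n)=1}\ \sum_{\bm{x}\bmod n}e_n(aF(\bm{x})+\bm{c}\cdot\bm{x}),\\
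I_{\bm{c}}(n)&\defeq\int_{\RR^m}d\bm{x}\,w(\bm{x}/X)\,h(n/Y,F(\bm{x})/Y^2)\,e(-\bm{c}\cdot\bm{x}/n).
\end{align*}
Here $h$ is Heath-Brown's kernel; we state what we need about it in \S\ref{SUBSEC:kernel}.

Let $F^\vee$ be a form defining the dual variety of the hypersurface $F=0$.
Write $\Upsilon$ for the set of $\frac m2$-dimensional subspaces of $\QQ^m$ on which $F$ vanishes.
Our concern is the sum
\begin{equation*}
\mcal{D}_w(X)\defeq Y^{-2}\sum_{\bm{c}\in\ZZ^m\setminus\{\bm{0}\}:\,F^\vee(\bm{c})=0}\ \sum_{n\ge1}n^{-m}S_{\bm{c}}(n)I_{\bm{c}}(n).
\end{equation*}

\begin{theorem}[Wang {\cite[Theorem~1.1]{Wan}}]
\label{THM:main}
For every $\eps>0$, we have
\begin{equation*}
\mcal{D}_w(X)=\sum_{L\in\Upsilon}\ \sum_{\bm{x}\in L\cap\ZZ^m}w(\bm{x}/X)+O_{F,w,\eps}(X^{m/2-1/4+\eps}).
\end{equation*}
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{THM:main}.
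It does not need the hypothesis of \cite{Wan} that $w$ vanish near $\bm{0}$.
Two further lemmas then give the following.

\begin{theorem}
\label{THM:better}
The error term in Theorem~\ref{THM:main} is in fact $O_{F,w,\eps}(X^{m/2-1/2+\eps})$.
\end{theorem}

For $m=4$, both statements go back to Heath-Brown \cite[Lemmas~7.2 and~8.1]{HB98}, who also proved $\mcal{D}_w(X)\ll_\eps X^{3+\eps}$ for $m=6$.
Theorem~\ref{THM:better} appears to be new for $m=6$; some improvement on $1/4$ was anticipated in \cite[\S1]{Wan}.

Wang's proof rests on a bias in $S_{\bm{c}}(p^l)$ for $\bm{c}$ orthogonal to some $L\in\Upsilon$.
To find it, he studies the jets of $F^\vee$, counts points on singular hyperplane sections modulo $p$ by means of a curve of genus $2$, and lifts the singular points modulo $p^l$.
He then extracts the bias by a Dirichlet convolution.
Browning, Glas, and Wang \cite{BGW} adapt this strategy to function fields, and extend the bias to all non-singular senary forms.
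For a singular cubic fourfold whose dual variety supplies part of the main term, see \cite{BMW}.
Our argument needs none of these steps; its deepest ingredient is Weil's bound for a cubic polynomial in one variable.
On the other hand, it is tied to diagonal forms, and says nothing about individual sums $S_{\bm{c}}(n)$.

The idea is to postpone the sum over the numerator $a$.
At a fixed point $a/n+\theta$ of the circle, everything factors over the variables.
Each $L\in\Upsilon$ groups the variables into $m/2$ pairs, so the sum over $\bm{c}\perp L$ with nonzero coordinates is a product of $m/2$ one-dimensional sums $G$, each of size $O(X^{1+\eps})$.
Poisson summation suggests that $G$ is close to a constant $M$, which counts the points on a line.
The discrepancy is essentially a cubic Weyl sum whose coefficients are quadratic Gauss sums.
These coefficients depend on $a$ only through its square class, so orthogonality in $a$ applies, and shows that $G-M$ has root mean square $O(X^{3/4+\eps})$.
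This is the saving of $X^{1/4}$.

Several ingredients are borrowed.
Sorting the coordinates of $\bm{c}$ by square class, and Poisson summation over $\bm{c}\perp L$, are from \cite[pp.~687, 692]{HB98}.
Wang \cite[\S8]{Wan} explains why the latter does not directly handle $m=6$, and suggests treating small and large moduli separately, as we do in Proposition~\ref{PROP:variance}.
The Fourier expansion of $h$ follows \cite{HB96} and \cite[Proposition~1.2]{MV}.
Lemma~\ref{LEM:local} is a version of estimates in \cite{Hoo,HB98}.
Sums resembling \eqref{EQN:define-E} also arise from Weyl differencing; see e.g.~\cite[\S3]{BR}.
What we add is the factorization into pairs at fixed $a$, together with the mean square bound.

In \S\ref{SEC:linear} we describe $\Upsilon$ and the zeros of $F^\vee$, and in \S\ref{SEC:factor} we separate variables.
Exceptional frequencies are discarded in \S\ref{SEC:upper}, and the mean square is estimated in \S\ref{SEC:pair}.
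Theorem~\ref{THM:main} follows in \S\ref{SEC:main}.
The final \S\ref{SEC:better} is needed only for Theorem~\ref{THM:better}.

\subsection{Conventions}

As usual, $e(t)=e^{2\pi it}$ and $e_n(t)=e(t/n)$; also $(n,v)$ is a greatest common divisor, $\tau$ is the divisor function, and $\bm{1}$ denotes an indicator.
Sums over $a$ run over reduced residues modulo $n$, unless we say otherwise.
The small number $\eps>0$ may change from line to line.
We use the bound $\tau(v)\ll_\eps\abs{v}^\eps$ freely, along with the following standard facts.
\begin{enumerate}
\item (Gauss.) The sum $\sum_{z\bmod q}e_q(sz^2+tz)$ has modulus at most $q^{1/2}(q,2s)^{1/2}$, and vanishes unless $(q,s)\mid t$.
\item (Weil \cite{Wei}.) If $p\nmid 3g$ is prime, then $\abs{\sum_{x\bmod p}e_p(gx^3+cx)}\le2p^{1/2}$.
\item (Van der Corput; see \cite[Chapter~VIII, \S1.2]{Ste}.) Suppose $\varphi$ is real and $\abs{\varphi^{(k)}}\ge\lambda>0$ on an interval, with $\varphi'$ monotonic if $k=1$. Then the integral of $\psi\,e(\varphi)$ over that interval is $\ll_k\lambda^{-1/k}(\sup\abs{\psi}+\int\abs{\psi'})$.
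\end{enumerate}
Finally, for integers $v\ne0$ and reals $N\ge1$, $Z>0$, $0<\sigma<1$, we have
\begin{gather}
\sum_{1\le b\le N}(b,v)\le\tau(v)N,\qquad \sum_{1\le b\le N}\frac{(b,v)}{b}\ll\tau(v)\log 2N,\label{INEQ:gcd}\\
\sum_{b\ge1}\Bigl(\frac{(b,v)}{b}\Bigr)^{\sigma}(1+b/Z)^{-1}\ll_\sigma\tau(v)Z^{1-\sigma}.\label{INEQ:basic}
\end{gather}
To see these, fix the value of $(b,v)$ and sum over $b/(b,v)$; for \eqref{INEQ:basic}, compare with $\int_0^\infty dt\,t^{-\sigma}(1+t/Z)^{-1}$.

\section{Linear subspaces and the dual variety}
\label{SEC:linear}

Following \cite{Wan}, call a partition $\mcal{J}$ of $\{1,\dots,m\}$ into pairs \emph{permissible} if $F_i/F_{i'}$ is a rational cube for every pair $\{i,i'\}\in\mcal{J}$.
For each such pair, write $F_i=K\rho_i^3$ and $F_{i'}=K\rho_{i'}^3$, where $K,\rho_i,\rho_{i'}$ are integers and $(\rho_i,\rho_{i'})=1$.
Let $L_{\mcal{J}}\subseteq\QQ^m$ be cut out by the equations $\rho_ix_i+\rho_{i'}x_{i'}=0$.
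Let $\mcal{R}_{\mcal{J}}$ be the lattice of $\bm{c}\in\ZZ^m$ such that, for every pair, $(c_i,c_{i'})$ is an integer multiple of the vector $(\rho_i,\rho_{i'})$; equivalently, $c_i^3/F_i=c_{i'}^3/F_{i'}$.
The next fact is classical.

\begin{lemma}
\label{LEM:Upsilon}
The map $\mcal{J}\mapsto L_{\mcal{J}}$ is a bijection from the permissible pairings to $\Upsilon$.
\end{lemma}

\begin{proof}
Only surjectivity needs proof.
Let $L\in\Upsilon$ and $r=m/2$.
After relabeling, $L$ is given by $x_{r+k}=\ell_k(x_1,\dots,x_r)$ for $1\le k\le r$, with rational linear forms $\ell_k$.
Then $\sum_{k}F_kx_k^3=-\sum_{k}F_{r+k}\ell_k^3$ identically.
Taking Hessian determinants shows that $x_1\cdots x_r$ is a constant multiple of $\ell_1\cdots\ell_r$.
After relabeling again, $\ell_k=\lambda_kx_k$ for some $\lambda_k\in\QQ^\times$, and then $F_k=-F_{r+k}\lambda_k^3$.
Thus $L=L_{\mcal{J}}$ for the pairing of $k$ with $r+k$.
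\end{proof}

A nonzero $\bm{c}$ satisfies $F^\vee(\bm{c})=0$ exactly when it is proportional to $\nabla F(\bm{x})$ for a complex zero $\bm{x}$ of $F$.
Scaling $\bm{x}$ so that $c_i=F_ix_i^2$, we see that this happens if and only if
\begin{equation}
\label{EQN:dual}
\sum_{1\le i\le m}\pm(c_i^3/F_i)^{1/2}=0\quad\text{for some choice of signs}.
\end{equation}
Let $\bm{c}\in\ZZ^m$.
Whenever $c_i\ne0$, write $F_ic_i=d_ib_i^2$, with $d_i$ square-free (of either sign) and $b_i\ge1$.
Partition these indices $i$ into \emph{blocks} according to the value of $d_i$.
We have $c_i^3/F_i=d_i^3b_i^6/F_i^4$, and the square roots of distinct square-free integers are linearly independent over $\QQ$.
So if \eqref{EQN:dual} holds, then each block $I$ satisfies
\begin{equation}
\label{EQN:block}
\sum_{i\in I}\pm b_i^3/F_i^2=0\quad\text{for some choice of signs}.
\end{equation}
In particular, $\abs{I}\ge2$.
Call a nonzero solution $\bm{c}\in\ZZ^m$ of $F^\vee(\bm{c})=0$ \emph{exceptional} if it has a zero coordinate or a block of size at least $3$.

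\begin{lemma}
\label{LEM:sieve}
For all $\bm{c}\in\ZZ^m$, we have
\begin{equation*}
\bm{1}_{\bm{c}\ne\bm{0},\ F^\vee(\bm{c})=0}=\sum_{\mcal{J}\textnormal{ permissible}}\bm{1}_{\bm{c}\in\mcal{R}_{\mcal{J}},\ c_1\cdots c_m\ne0}+O(\bm{1}_{\bm{c}\textnormal{ exceptional}}).
\end{equation*}
\end{lemma}

\begin{proof}
If $\bm{c}\in\mcal{R}_{\mcal{J}}$ and $c_1\cdots c_m\ne0$, then \eqref{EQN:dual} holds, and each pair of $\mcal{J}$ lies inside a block.
So we may assume that $\bm{c}$ is a nonzero, non-exceptional zero of $F^\vee$.
Its blocks then form a pairing, which is the only $\mcal{J}$ that can contribute.
It does contribute, since \eqref{EQN:block} gives $c_i^3/F_i=c_{i'}^3/F_{i'}\ne0$ on each block $\{i,i'\}$.
\end{proof}

\section{Factoring the delta method}
\label{SEC:factor}

\subsection{The weight}

From now on we assume $w(\bm{x})=\prod_iw_i(x_i)$, where each $w_i\colon\RR\to\CC$ is smooth, is supported in $[-R,R]$, and satisfies $\abs{w_i},\abs{w_i'},\abs{w_i''}\le1$.
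Implied constants will depend only on $F$, $R$, $\eps$, and any displayed subscripts.

This loses no generality.
Given any $w$, choose a smooth, compactly supported $w_0$ with $\prod_iw_0(x_i)=1$ on the support of $w$.
Then
\begin{equation*}
w(\bm{x})=\int_{\RR^m}d\bm{\xi}\,\hat w(\bm{\xi})\prod_iw_0(x_i)e(\xi_ix_i).
\end{equation*}
The $i$th factor is $O((1+\abs{\xi_i})^2)$ times a weight of the allowed kind, and $\hat w$ decays rapidly.
Both theorems are linear in $w$, so we may integrate them over $\bm{\xi}$.
(The absolute convergence needed for this is checked in \S\ref{SUBSEC:measure}.)

\subsection{The kernel}
\label{SUBSEC:kernel}

By \cite[Theorem~1 and Lemma~5]{HB96}, the smooth function $h(x,y)$ vanishes for $x>\max(1,2\abs{y})$, and satisfies
\begin{gather}
Y^{-2}\sum_{n\ge1}\phi(n)h(n/Y,0)=1+O_A(Y^{-A}),\label{EQN:delta-at-0}\\
\partial_y^kh(x,y)\ll_kx^{-1-k}(1+\abs{y}/x)^{-2}\qquad(k\ge0,\ \ x\ll1,\ \ y\ll1).\label{INEQ:h}
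\end{gather}
Fix $H\ge1$ with $\abs{F}\le H/2$ on $[-R,R]^m$; then only $n\le HY$ can contribute to $\mcal{D}_w(X)$ or to \eqref{EQN:delta-at-0}.
Fix a smooth, compactly supported $\chi$ equal to $1$ on $[-H,H]$.
For $n\le HY$, let $p_n(\theta)\defeq\int_\RR dy\,\chi(y)h(n/Y,y)e(-Y^2\theta y)$.
Fourier inversion gives
\begin{equation}
\label{EQN:inversion}
Y^{-2}h(n/Y,v/Y^2)=\int_\RR d\theta\,p_n(\theta)e(\theta v)\qquad(\abs{v}\le HY^2).
\end{equation}
By \eqref{INEQ:h} and integration by parts,
\begin{equation}
\label{INEQ:p}
p_n(\theta)\ll_A(1+nY\abs{\theta})^{-A},\qquad\text{whence}\qquad\int_\RR d\theta\,\abs{p_n(\theta)}\ll(nY)^{-1}.
\end{equation}
From \eqref{EQN:inversion} we obtain
\begin{equation}
\label{EQN:factor}
Y^{-2}n^{-m}S_{\bm{c}}(n)I_{\bm{c}}(n)=\sum_a\int_\RR d\theta\,p_n(\theta)\prod_{1\le i\le m}f_i(c_i),
\end{equation}
where, suppressing the dependence on $(n,a,\theta)$, we write
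\begin{equation*}
f_i(c)\defeq\frac1n\sum_{x\bmod n}e_n(aF_ix^3+cx)\cdot\int_\RR dx\,w_i(x/X)e(\theta F_ix^3-cx/n).
\end{equation*}

\subsection{Bounds in one variable}

Let $u(n,c)$ be the largest integer $u$ with $u^3\mid n$ and $u^2\mid c$.
Put
\begin{gather*}
C\defeq n(1+X^3\abs{\theta})/X,\qquad\Delta\defeq Xn^{-1/2}u(n,0)^{1/2}(1+X^3\abs{\theta})^{-1/3},\\
\beta(d,b)\defeq\frac{X^{1/2}}{(C\abs{d})^{1/4}}\Bigl(\frac{(n,b)}{b}\Bigr)^{1/2}(1+\abs{d}b^2/C)^{-1}.
\end{gather*}
Note that $(X/C)^{1/2}\le\Delta$.

\begin{lemma}
\label{LEM:local}
Let $n\le HY$.
Then $f_i(0)\ll X^\eps\Delta$.
If $F_ic=db^2$ with $d$ square-free and $b\ge1$, then $f_i(c)\ll X^\eps\beta(d,b)$.
\end{lemma}

\begin{proof}
Let $U(g,c;n)\defeq\sum_{x\bmod n}e_n(gx^3+cx)$.
We first show that
\begin{equation}
\label{INEQ:sum}
U(aF_i,c;n)\ll n^{1/2+\eps}u(n,c)^{1/2}.
\end{equation}
By the Chinese remainder theorem, it suffices to prove $U(g,c;p^l)\ll p^{l/2}u(p^l,c)^{1/2}$ when $v_p(g)=v_p(F_i)$.
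For $l\le1$, this is trivial or is Weil's bound.
Let $l\ge2$ and $s=\lceil l/3\rceil\le l/2$.
In the terms with $p\nmid x$, write $x=y+p^sz$.
The sum over $z$ is a Gauss sum modulo $p^{l-s}$, with phase $3gyp^sz^2+(3gy^2+c)z$.
It is $O(p^{l/2})$, and it vanishes unless $p^s\mid3gy^2+c$, which holds for $O(1)$ units $y\bmod p^s$.
The terms with $p\mid x$ contribute at most $p$ in modulus if $l=2$, and exactly $\bm{1}_{p^2\mid c}\,p^2U(g,c/p^2;p^{l-3})$ if $l\ge3$.
Thus $t_l(c)\defeq p^{-l/2}\abs{U(g,c;p^l)}$ satisfies
\begin{equation*}
t_l(c)\le O(1)+\bm{1}_{l\ge3,\ p^2\mid c}\,p^{1/2}t_{l-3}(c/p^2).
\end{equation*}
Iterating gives $t_l(c)\ll u(p^l,c)^{1/2}$, as required.

Next let $\Phi\defeq\int_\RR dx\,w_i(x)e(\lambda x^3-\xi x)$ and $\Lambda\defeq1+\abs{\lambda}$.
We claim that
\begin{equation}
\label{INEQ:integral}
\Phi\ll\Lambda^{-1/3},\qquad\text{and}\qquad\Phi\ll(\Lambda\abs{\xi})^{-1/4}(1+\abs{\xi}/\Lambda)^{-1}\quad\text{if }\xi\ne0.
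\end{equation}
The first bound is van der Corput's, with $k=3$.
If $\abs{\xi}/\Lambda$ exceeds a large constant, then two integrations by parts give $\Phi\ll\xi^{-2}$, which implies the second.
So suppose $\xi\ll\Lambda$.
If $\abs{\lambda}\le1$ or $\abs{\xi}^3\le\abs{\lambda}$, the second bound follows from the first.
Otherwise, apply van der Corput's bound with $k=1$ where $x^2\le\abs{\xi/6\lambda}$, and with $k=2$ elsewhere.
This gives $\Phi\ll\abs{\xi}^{-1}+\abs{\lambda\xi}^{-1/4}\ll(\Lambda\abs{\xi})^{-1/4}$, proving the claim.

The integral in $f_i(c)$ is $X\Phi$, with $\lambda=\theta F_iX^3$ and $\xi=cX/n$; here $\Lambda\asymp CX/n$.
So \eqref{INEQ:sum} and \eqref{INEQ:integral} give the bound for $f_i(0)$, and for $c\ne0$ they give
\begin{equation}
\label{INEQ:f}
f_i(c)\ll X^{1/2+\eps}u(n,c)^{1/2}(C\abs{c})^{-1/4}(1+\abs{c}/C)^{-1}.
\end{equation}
Finally, $\abs{c}\asymp\abs{d}b^2$, and $u(n,c)$ divides $(n,b)$ because $d$ is square-free.
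\end{proof}

\subsection{A measure on the arcs}
\label{SUBSEC:measure}

Crudely, Lemma~\ref{LEM:local}, \eqref{INEQ:f}, and \eqref{INEQ:basic} give $\sum_{c\in\ZZ}\abs{f_i(c)}\ll X^4(1+\abs{\theta})$.
By \eqref{INEQ:p}, the sum of \eqref{EQN:factor} over $n$ and $\bm{c}$ therefore converges absolutely, uniformly in the $w_i$, and the range $\abs{\theta}>1$ contributes $O(1)$.

Let $\Omega$ be the set of triples $(n,a,\theta)$ with $n\le HY$ and $\abs{\theta}\le1$, where $a$ is a reduced residue modulo $n$.
Give $\Omega$ the complex measure $\mu$ defined by $\int d\mu\defeq\sum_n\sum_a\int_{-1}^1d\theta\,p_n(\theta)$.
Then
\begin{equation}
\label{EQN:D}
\mcal{D}_w(X)=\int d\mu\sum_{\bm{c}\ne\bm{0}:\,F^\vee(\bm{c})=0}\ \prod_if_i(c_i)+O(1).
\end{equation}
By \eqref{EQN:delta-at-0}, \eqref{EQN:inversion}, and \eqref{INEQ:p}, we have
\begin{equation}
\label{EQN:mass}
\mu(\Omega)=1+O(X^{-1}),\qquad\abs{\mu}(\{n\le N\})\ll N/Y,\qquad\abs{\mu}(\Omega)\ll1.
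\end{equation}
Moreover, since $p_n\ll1$ and $\int_\RR d\theta\,(1+X^3\abs{\theta})^{-4/3}\ll X^{-3}$, we have
\begin{equation*}
\int d\abs{\mu}\,\Delta^4\ll X\sum_{n\le HY}\frac{u(n,0)^2}{n}\le X\sum_{u^3v\le HY}\frac{1}{uv}\ll X^{1+\eps}.
\end{equation*}
So H\"older's inequality gives
\begin{equation}
\label{INEQ:Delta}
\int d\abs{\mu}\,\Delta^k\ll X^{k/4+\eps}\qquad(1\le k\le4).
\end{equation}
From here on we work on $\Omega$, where $C\ll X^4$.

\section{General upper bounds}
\label{SEC:upper}

For $I\subseteq\{1,\dots,m\}$ with $\abs{I}\ge2$, let $Q_I$ be the sum of $\prod_{i\in I}\beta(d,b_i)$ over all square-free $d$ and all positive integers $(b_i)_{i\in I}$ satisfying \eqref{EQN:block}.

\begin{lemma}
\label{LEM:blocks}
We have $\sum_{c\ne0}\abs{f_i(c)}^2\ll X^{1+\eps}$.
Also, $Q_I\ll X^{1+\eps}$ if $\abs{I}=2$, and $Q_I\ll X^{(\abs{I}-1)/2+\eps}\Delta$ if $\abs{I}\ge3$.
\end{lemma}

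\begin{proof}
Apply \eqref{INEQ:basic} with $Z=(C/\abs{d})^{1/2}$, first with $\sigma=1/2$ and then with $\sigma=1-\eps$, to get
\begin{equation}
\label{INEQ:b-sums}
\sum_{b\ge1}\beta(d,b)\ll\frac{X^{1/2+\eps}}{\abs{d}^{1/2}},\qquad
\sum_{b\ge1}\beta(d,b)^2\ll\frac{X^{1+\eps}}{(C\abs{d})^{1/2}(1+\abs{d}/C)}.
\end{equation}
Summing the second bound over $d$, by \eqref{INEQ:basic} with $v=1$, proves the first assertion.

Let $s=\abs{I}$.
Fix $d$, the signs in \eqref{EQN:block}, and all but two of the $b_i$.
Each of the two remaining variables then determines the other.
So by Cauchy's inequality and \eqref{INEQ:b-sums},
\begin{equation*}
Q_I\ll\sum_d\Bigl(\sum_b\beta(d,b)\Bigr)^{s-2}\sum_b\beta(d,b)^2\ll\frac{X^{s/2+\eps}}{C^{1/2}}\sum_{d\ne0}\frac{\abs{d}^{-(s-1)/2}}{1+\abs{d}/C}.
\end{equation*}
The last sum is $O(C^{1/2})$ if $s=2$, and $O(X^\eps)$ if $s\ge3$.
Now use $(X/C)^{1/2}\le\Delta$.
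\end{proof}

\begin{proposition}
\label{PROP:exceptional}
We have $\int d\abs{\mu}\sum_{\bm{c}\textnormal{ exceptional}}\prod_i\abs{f_i(c_i)}\ll X^{m/2-1/4+\eps}$.
\end{proposition}

\begin{proof}
Fix the set of zero coordinates of $\bm{c}$, and its blocks; there are $O(1)$ choices.
Let $k\ge1$ be the number of zero coordinates plus the number of blocks of size at least $3$.
There is at least one block, and a block $I$ adds at most $\abs{I}-2$ to $k$.
Hence $k\le m-2\le4$.
By Lemmas~\ref{LEM:local} and~\ref{LEM:blocks}, the sum over these $\bm{c}$ is $\ll X^{(m-k)/2+\eps}\Delta^k$.
By \eqref{INEQ:Delta}, its integral is $\ll X^{m/2-k/4+\eps}$.
\end{proof}

\section{Poisson summation over a pair}
\label{SEC:pair}

Fix a pair $I$ in a permissible pairing.
To ease notation, say $I=\{1,2\}$, so that $F_1=K\rho_1^3$ and $F_2=K\rho_2^3$.
Define
\begin{equation*}
G=G_I\defeq\sum_{t\in\ZZ\setminus\{0\}}f_1(t\rho_1)f_2(t\rho_2),\qquad
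M=M_I\defeq\int_\RR dy\,w_1(\rho_2y/X)w_2(-\rho_1y/X).
\end{equation*}
Here $M$ is constant on $\Omega$.
By Cauchy's inequality and Lemma~\ref{LEM:blocks},
\begin{equation}
\label{INEQ:G}
G\ll X^{1+\eps},\qquad M\ll X.
\end{equation}

Choose unimodular coordinates $(j,y)$ on $\ZZ^2$ such that $j=\rho_1x_1+\rho_2x_2$, and such that $(x_1,x_2)=(\rho_2y,-\rho_1y)$ when $j=0$.
Then $z\defeq\rho_1x_1-\rho_2x_2$ equals $\kappa j+Dy$, where $D=2\rho_1\rho_2$ and $\kappa$ is a fixed integer.
In these coordinates,
\begin{equation}
\label{EQN:P}
P(j,y)\defeq F_1x_1^3+F_2x_2^3=\tfrac14Kj(j^2+3z^2).
\end{equation}
This is an integer polynomial, quadratic in $y$ with leading coefficient $3K\rho_1^2\rho_2^2j$.
Let
\begin{equation*}
T(a,j)\defeq\frac1n\sum_{y\bmod n}e_n(aP(j,y)),\qquad
J(j)\defeq\int_\RR dy\,w_1(x_1/X)w_2(x_2/X)e(\theta P(j,y)).
\end{equation*}
Then $J$ is smooth, independent of $a$, and supported on $\abs{j}\le BX$ for some constant $B$.
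Also,
\begin{equation}
\label{INEQ:TJ}
J(j)\ll X,\qquad T(a,j)\ll(n,j)^{1/2}n^{-1/2},
\end{equation}
the latter by the bound for Gauss sums.
Changing variables in the sum and in the integral gives
\begin{equation*}
f_1(t\rho_1)f_2(t\rho_2)=\frac1n\sum_{j\bmod n}T(a,j)e_n(tj)\,\hat J(t/n),
\end{equation*}
where $\hat J(\xi)=\int_\RR dj\,J(j)e(-\xi j)$.
By Poisson summation, the sum of this over all $t\in\ZZ$ is $\sum_{j\in\ZZ}T(a,j)J(j)$.
The term $j=0$ is $M$.
Therefore
\begin{equation}
\label{EQN:define-E}
G-M=E-f_1(0)f_2(0),\qquad\text{where}\quad E\defeq\sum_{0<\abs{j}\le BX}T(a,j)J(j).
\end{equation}

\begin{lemma}
\label{LEM:orthogonality}
For fixed $n$ and $\theta$, we have $\sum_a\abs{E}^2\ll X^{2+\eps}\nu(n)$, where
\begin{equation*}
\nu(n)\defeq\sum_{0<\abs{j},\abs{j'}\le BX}(n,j)\,\bm{1}_{n\mid K(j^3-j'^3)}.
\end{equation*}
\end{lemma}

\begin{proof}
For any integer $a$ prime to $n$, the identity \eqref{EQN:P} gives
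\begin{equation*}
T(a,j)=e_{4n}(aKj^3)\gamma(a,j),\qquad\text{where}\quad\gamma(a,j)\defeq\frac1n\sum_{y\bmod n}e_{4n}(3aKjz^2).
\end{equation*}
(The summand has period $n$ in $y$, because $e_n(aP(j,y))$ does.)
Let $t$ be an integer with $(t,n)=1$ and $t\equiv1\bmod D$.
Replacing $z$ by $tz$ amounts to replacing $y$ by $ty+\kappa j(t-1)/D$, which permutes the residues modulo $n$.
Hence $\gamma(at^2,j)=\gamma(a,j)$.

These $t$ form a subgroup of $(\ZZ/n\ZZ)^\times$ of index at most $\abs{D}$.
Since $1$ has $O(n^\eps)$ square roots modulo $n$, their squares form a subgroup $\Gamma$ of index $O(n^\eps)$.
Fix a coset $a_0\Gamma$, and represent each of its elements by an integer $a=a_0t^2$ with $t$ as above.
For such $a$, we have
\begin{equation*}
E=\sum_{0<\abs{j}\le BX}\gamma(a_0,j)J(j)e_{4n}(aKj^3).
\end{equation*}
The representatives are distinct modulo $4n$.
So we may bound $\sum_{a\in a_0\Gamma}\abs{E}^2$ by summing the squared modulus of the right-hand side over \emph{all} $a\bmod4n$.
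By orthogonality and \eqref{INEQ:TJ}, the result is
\begin{equation*}
\ll X^2\sum_{0<\abs{j},\abs{j'}\le BX}(n,j)^{1/2}(n,j')^{1/2}\,\bm{1}_{4n\mid K(j^3-j'^3)}\le X^2\nu(n).
\end{equation*}
Summing over the cosets completes the proof.
\end{proof}

\begin{proposition}
\label{PROP:variance}
We have $\int d\abs{\mu}\,\abs{G-M}^2\ll X^{3/2+\eps}$.
\end{proposition}

\begin{proof}
By \eqref{INEQ:G} and \eqref{EQN:mass}, the moduli $n\le X$ contribute $\ll X^{2+\eps}\cdot X/Y=X^{3/2+\eps}$.
For $n>X$ we use \eqref{EQN:define-E}.
The term $f_1(0)f_2(0)\ll X^\eps\Delta^2$ contributes $O(X^{1+\eps})$, by \eqref{INEQ:Delta}.
By Lemma~\ref{LEM:orthogonality} and \eqref{INEQ:p}, the term $E$ contributes
\begin{equation*}
\ll\frac{X^{2+\eps}}{Y}\sum_{X<n\le HY}\frac{\nu(n)}{n}.
\end{equation*}
So it suffices to show that the last sum is $O(X^{1+\eps})$.

The terms with $j=j'$ give $\sum_j\sum_n(n,j)/n\ll X^{1+\eps}$, by \eqref{INEQ:gcd}.
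If $j\ne j'$, then the nonzero integer $K(j^3-j'^3)$ has $O(X^\eps)$ divisors $n$, and for each of them $(n,j)$ divides $(j,Kj'^3)$.
Since $n>X$, these terms give $\ll X^{-1+\eps}\sum_{j'}\sum_j(j,Kj'^3)\ll X^{1+\eps}$, again by \eqref{INEQ:gcd}.
\end{proof}

\section{Main delta-method analysis}
\label{SEC:main}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
The sum of $\prod_if_i(c_i)$ over $\bm{c}\in\mcal{R}_{\mcal{J}}$ with $c_1\cdots c_m\ne0$ is $\prod_{I\in\mcal{J}}G_I$.
So \eqref{EQN:D}, Lemma~\ref{LEM:sieve}, and Proposition~\ref{PROP:exceptional} give
\begin{equation}
\label{EQN:D-as-products}
\mcal{D}_w(X)=\sum_{\mcal{J}\text{ permissible}}\int d\mu\prod_{I\in\mcal{J}}G_I+O(X^{m/2-1/4+\eps}).
\end{equation}
Fix $\mcal{J}$.
By \eqref{INEQ:G}, we have
\begin{equation*}
\prod_{I\in\mcal{J}}G_I-\prod_{I\in\mcal{J}}M_I\ll X^{m/2-1+\eps}\sum_{I\in\mcal{J}}\abs{G_I-M_I}.
\end{equation*}
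By Cauchy's inequality, \eqref{EQN:mass}, and Proposition~\ref{PROP:variance}, the integral of the right-hand side against $\abs{\mu}$ is $O(X^{m/2-1/4+\eps})$.

The integrand defining $M_I$ has total variation $O(1)$, so $M_I$ differs by $O(1)$ from the corresponding sum over $y\in\ZZ$.
Together with \eqref{EQN:mass}, this gives
\begin{equation}
\label{EQN:main-term}
\int d\mu\prod_{I\in\mcal{J}}M_I=\sum_{\bm{x}\in L_{\mcal{J}}\cap\ZZ^m}w(\bm{x}/X)+O(X^{m/2-1}).
\end{equation}
Sum over $\mcal{J}$ and apply Lemma~\ref{LEM:Upsilon}.
\end{proof}

\section{Doubling the power saving}
\label{SEC:better}

Two steps above can be sharpened.
The first uses the argument behind Hua's fourth moment bound for cubes.

\begin{lemma}
\label{LEM:Hua}
The integral in Proposition~\ref{PROP:exceptional} is $O(X^{m/2-1/2+\eps})$.
\end{lemma}

\begin{proof}
Consider $Q_I$ with $s=\abs{I}\ge4$.
Fix $d$, the signs in \eqref{EQN:block}, and all but four of the $b_i$.
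By orthogonality and H\"older's inequality, the sum over the remaining four is at most
\begin{equation*}
\int_0^1d\alpha\,\Bigl\lvert\sum_{b\ge1}\beta(d,b)e(\alpha b^3)\Bigr\rvert^4
=\sum_{v\ge1}\Bigl(\sum_{b^3+b'^3=v}\beta(d,b)\beta(d,b')\Bigr)^2
\ll\Bigl(\sum_{b\ge1}b^\eps\beta(d,b)^2\Bigr)^2,
\end{equation*}
since $v$ is a sum of two positive cubes in $O(\tau(v))$ ways.
The factor $b^\eps$ does not affect the second bound in \eqref{INEQ:b-sums}, because $b^\eps(n,b)/b\le n^\eps((n,b)/b)^{1-\eps}$.
Therefore
\begin{equation*}
Q_I\ll\frac{X^{s/2+\eps}}{C}\sum_{d\ne0}\frac{1}{\abs{d}(1+\abs{d}/C)}\ll X^{(s-2)/2+\eps}\Delta^2.
\end{equation*}
We may thus repeat the proof of Proposition~\ref{PROP:exceptional}, with each block of size at least $4$ now counted twice in $k$.
We still have $k\le m-2$.
Also $k\ge2$, for if no block has size at least $4$, then $k\equiv m\equiv0\bmod2$.
\end{proof}

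\begin{lemma}
\label{LEM:mean}
In the notation of \S\ref{SEC:pair}, we have $\int d\mu\,(G-M)\ll X^{1/2+\eps}$.
\end{lemma}

\begin{proof}
By \eqref{EQN:define-E} and \eqref{INEQ:Delta}, it suffices to treat $\int d\mu\,E$.
The bound $\abs{\sum_ae_n(av)}\le(n,v)$ for Ramanujan sums, and periodicity in $y$, give
\begin{equation*}
\sum_aT(a,j)\ll\frac1Y\sum_{1\le y\le2HY}(n,P(j,y))\qquad(n\le HY).
\end{equation*}
By \eqref{EQN:P}, we have $P(j,y)\ne0$ when $j\ne0$.
So \eqref{INEQ:p}, \eqref{INEQ:TJ}, and \eqref{INEQ:gcd} yield
\begin{equation*}
\int d\mu\,E\ll\frac{X}{Y^2}\sum_{0<\abs{j}\le BX}\ \sum_{1\le y\le2HY}\ \sum_{n\le HY}\frac{(n,P(j,y))}{n}\ll\frac{X^{2+\eps}}{Y}=X^{1/2+\eps}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:better}]
By Lemma~\ref{LEM:Hua}, the error in \eqref{EQN:D-as-products} is $O(X^{m/2-1/2+\eps})$.
For each $\mcal{J}$, expanding to second order and using \eqref{INEQ:G} gives
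\begin{equation*}
\prod_IG_I=\prod_IM_I+\sum_I(G_I-M_I)\prod_{I'\ne I}M_{I'}+O\Bigl(X^{m/2-2+\eps}\sum_I\abs{G_I-M_I}^2\Bigr).
\end{equation*}
Integrate against $\mu$.
The first term is given by \eqref{EQN:main-term}.
The second and third contribute $O(X^{m/2-1/2+\eps})$, by Lemma~\ref{LEM:mean} and Proposition~\ref{PROP:variance} respectively.
Lemma~\ref{LEM:Upsilon} finishes the proof.
\end{proof}

\end{document}
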